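\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\vtet}{v_{\mathrm{tet}}}
\newcommand{\wt}{\widetilde}
\newcommand{\bdy}{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{On the volume of rod packings in the 3-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K32, 57K10 (primary); 11H06, 57Z15 (secondary).}

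\begin{document}

\begin{abstract}
We bound the volume of every hyperbolic rod complement in the 3-torus, above and below, by multiples of one number computed from the directions of the rods. This number is a three-dimensional analogue of the length of a continued fraction. The lower constant is universal. The upper constant depends only on the number of rods, and we show that some such dependence is unavoidable.
\end{abstract}

\maketitle

\section{Introduction}

Crystallographers describe many crystals by periodic packings of straight cylinders~\cite{OA}. Dividing by the translations turns such a packing into a link of closed geodesics, or \emph{rods}, in the 3-torus $\TT^3=\RR^3/\ZZ^3$. A rod is specified by its position and by a primitive integer direction vector, and one would like to read the geometry of the complement from these data.

Hui and Purcell~\cite{HP} began this study. They proved that the complement of the three standard rods and one more rod is hyperbolic exactly when the new rod is not parallel to a coordinate axis. Hui~\cite{Hui} then decided hyperbolicity for all rod complements. The next problem is to determine the size of the hyperbolic structure.

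Do, Hui and Purcell~\cite{DHP} gave volume bounds valid for all hyperbolic rod complements. Their lower bound counts the rods, and their upper bound counts crossings in a projection. They showed that each can be off by an arbitrarily large factor, and asked for upper and lower bounds that are linear in a common quantity. Such bounds are known when one rod is vertical and all the others are horizontal. They are in terms of continued fractions with large terms in~\cite{DHP}, and in terms of Farey distances in work of Rodr\'iguez-Migueles~\cite{RM}.

In this paper, we give such bounds for all hyperbolic rod complements. Let $v_1,v_2,v_3\in\ZZ^3$ be linearly independent, and put
\[
D=|\det(v_1,v_2,v_3)|,\qquad
\Gamma=\{(\xi\cdot v_1,\ \xi\cdot v_2,\ \xi\cdot v_3):\xi\in\ZZ^3\}.
\]
The \emph{staircase} $\Omega$ of the triple is the set of $(A,B,C)\in(0,\infty)^3$ for which $\Gamma$ has no nonzero point $(x,y,z)$ with
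\[
xyz=0,\qquad |x|<A,\quad |y|<B,\quad |z|<C.
\]
It is a finite union of boxes with integer corners. Writing $|\Omega|$ for its Euclidean volume, set
\[
F(v_1,v_2,v_3)=|\Omega|/D.
\]
For example, the steps of the staircase of $(1,0,0)$, $(p,q,0)$, $(0,0,1)$ come from the convergents of $p/q$, and $F$ is comparable to the length of the continued fraction.

\begin{named}{Theorem~\ref{Thm:Main}}
There is a universal constant $K$ with the following property. Let $M$ be a hyperbolic complement of $n$ rods in $\TT^3$ with direction vectors $v_1,\dots,v_n$. Let $F$ be the maximum of $F(v_i,v_j,v_k)$ over linearly independent triples. Then
\[
K^{-1}F\ \le\ \Vol(M)\ \le\ Kn^3F.
\]
\end{named}

Thus, for a given number of rods, the directions determine the volume up to a bounded factor, wherever the rods are placed. No such statement holds uniformly in $n$, whatever function of the directions is used.

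\begin{named}{Theorem~\ref{Thm:Positions}}
For each $N\ge1$ there are two hyperbolic rod complements, each with $N^2$ rods in each coordinate direction, whose volumes have ratio at least a universal positive constant times $N$.
\end{named}

Theorem~\ref{Thm:Main} estimates the volume of every member of the family of Hui and Purcell. In particular, it gives the typical size. For typical directions with entries at most $H$, the bounds of~\cite{DHP} place the volume between a constant and a multiple of $H$.

\begin{named}{Theorem~\ref{Thm:Standard}}
Let $M$ be a hyperbolic complement of the standard rods and one more rod, whose direction vector has entries in $[-H,H]$. Then $\Vol(M)=O(\sqrt H)$. For each $\epsilon>0$ there is $\delta>0$ such that, for large $H$, we have $\Vol(M)\ge\delta\sqrt H$ for all but a proportion $\epsilon$ of these direction vectors.
\end{named}

We do not determine the best power of $n$ in Theorem~\ref{Thm:Main}; it lies between $3/2$ and $3$. Our constants are far from sharp, and for the families treated in~\cite{DHP,RM} the bounds given there are more precise.

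Several ideas below come from elsewhere. The staircase is a variant of the Minkowski--Voronoi continued fraction (see~\cite{KU}), in which only lattice points on the coordinate planes are used. For the lower bound we cut a fundamental cycle along surfaces, as Agol does in~\cite{Agol}. The way we add contributions from different scales is modelled on Wilber's lower bound for binary search trees~\cite{Wilber}, and on its geometric form in~\cite{DHIKP}. For the upper bound we use a version of Gromov's amenable reduction lemma~\cite{Gromov}, as developed by Alpert and Katz~\cite{AK,Alpert}.

\subsection{Organization}
Section~\ref{Sec:Prelim} contains preliminaries, and Section~\ref{Sec:Lower} proves the lower bound. In Section~\ref{Sec:Metric}, a fixed point argument produces a Euclidean metric adapted to the rods. Section~\ref{Sec:Upper} uses it to prove the upper bound. The three theorems above are deduced in Section~\ref{Sec:Main}.

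\section{Preliminaries}\label{Sec:Prelim}

Throughout, $R_1,\dots,R_n$ are disjoint rods with primitive direction vectors $v_1,\dots,v_n$, their complement $M$ is hyperbolic, and $F$ is as in Theorem~\ref{Thm:Main}. Constants implied by $O(\cdot)$ are universal. We write $\xi(v)$ for $\xi\cdot v$ and regard $\xi$ as a covector. A \emph{plane torus} is the image in $\TT^3$ of a plane $\xi=\text{constant}$, where $\xi$ is a primitive integer covector, called its \emph{normal}.

We use the following known results.
\begin{itemize}
\item A hyperbolic rod complement has three linearly independent rods, and the complement of any three linearly independent rods is hyperbolic~\cite{Hui}.
\item Hyperbolic Dehn filling decreases volume. If $E$ is compact with torus boundary and hyperbolic interior, its volume is $\vtet\|E\|$. Here $\|E\|$ is the relative simplicial volume, and $\vtet$ is the volume of a regular ideal tetrahedron. See~\cite[Section~6.5]{Thurston} and~\cite{Francaviglia}.
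\item (Hermite.) A planar lattice of covolume $d$ has a nonzero vector of squared length at most $2d/\sqrt3$.
\end{itemize}

\subsection{The staircase}
Fix an independent triple $v_1,v_2,v_3$. The lattice $\Gamma$ meets each coordinate plane in a lattice of covolume $D$. It contains $(D,0,0)$, $(0,D,0)$ and $(0,0,D)$, so $(0,1]^3\subset\Omega\subset(0,D]^3$. For $l\in\{1,2,3\}$ and $s\in\ZZ$, let $\omega_l(s)$ be the largest product $ABC$ over points of $\Omega$ whose $l$th coordinate is $2^s$. Put $\omega_l(s)=0$ if there is no such point.

\begin{lemma}\label{Lem:Staircase}
We have $|\Omega|\le4D^{3/2}$ and $|\Omega|\le64\sum_{l=1}^3\sum_{s\in\ZZ}\omega_l(s)$.
\end{lemma}

\begin{proof}
By Minkowski's theorem, $AB,BC,CA\le D$ on $\Omega$. These inequalities define a region of volume $4D^{3/2}$.

Let $\Omega'$ be the set of $(s_1,s_2,s_3)\in\ZZ^3$ with $(2^{s_1},2^{s_2},2^{s_3})\in\Omega$. Then $|\Omega|\le8\sum2^{s_1+s_2+s_3}$, summed over the maximal elements of $\Omega'$ in the product order. Membership of $\Omega'$ is given by three monotone conditions, one for each pair of coordinates. So for a maximal element and each $l$, there is $f(l)\ne l$ such that $s_l$ is the largest integer satisfying the condition on the pair $\{l,f(l)\}$. In particular, $s_{f(l)}$ determines $s_l$.

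The map $f$ has no fixed point, so it has exactly one cycle. If $l$ lies on that cycle, then $f$ and $s_l$ determine the element. There are eight choices of $f$, and the second inequality follows.
\end{proof}

\subsection{Volumes and polyhedra}
Let $L=\bigcup R_i$, and let $Y\supset L$ be a 2-dimensional subpolyhedron of $\TT^3$. A \emph{vertex} is a point near which $(\TT^3,Y,L)$ is not a product with an interval. Its link in $Y$ is a graph, whose nodes we take to be the points on $L$ and the points of degree other than two. The \emph{weight} of the vertex is the number of edges of this graph. The next lemma is the form of the amenable reduction lemma~\cite{Gromov,AK,Alpert} that we need.

\begin{lemma}\label{Lem:Polyhedron}
Suppose the fundamental group of each component of $\TT^3-Y$ has abelian image in $\pi_1(M)$. Then $\Vol(M)$ is at most $4\vtet$ times the total weight of the vertices.
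\end{lemma}

\begin{proof}
Divide $\TT^3$ into the connected strata of $(\TT^3,Y,L)$; the 0-dimensional strata are the vertices. A stratum outside $L$ has a finite cover that can be pushed into a component of $\TT^3-Y$. Its group therefore has virtually abelian image in the torsion-free Kleinian group $\pi_1(M)$, and this image fixes a point of $\overline{\HH}{}^3$. Assign to each lifted stratum, equivariantly, a point fixed by its stabiliser.

Triangulate $(\TT^3,Y,L)$, subdivide barycentrically, and lift the tetrahedra. Send each corner on $L$ to the corresponding parabolic point, and each other corner to the point assigned to its lifted stratum. The signed volume of a straight tetrahedron in $\overline{\HH}{}^3$ is an invariant cocycle. So the sum of the signed volumes does not depend on the equivariant placement of the corners off $L$, and it equals $\Vol(M)$.

A tetrahedron with two corners in one stratum becomes degenerate. Any other tetrahedron has corners in strata of dimensions $0,1,2,3$. It corresponds to a vertex, an edge of its link, an end of that edge, and a side of that edge. Each contributes at most $\vtet$.
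\end{proof}

\section{The lower bound}\label{Sec:Lower}

The goal of this section is the following.

\begin{proposition}\label{Prop:Lower}
There is a universal constant $K$ such that $\Vol(M)\ge F/K$.
\end{proposition}

By Dehn filling, we may assume that there are just three rods. Let $E_0$ be their exterior. Use coordinates $x,y,z$ on $\RR^3$ in which $v_1,v_2,v_3$ is the standard basis. The lattice of deck translations then contains the integer points with index $D$, and its dual is $\Gamma$.

\begin{lemma}\label{Lem:Boxes}
If $(A,B,C)\in\Omega$, then every open axis-parallel box with sides $2/A$, $2/B$, $2/C$ meets lifts of all three rods.
\end{lemma}

\begin{proof}
The lifts of $R_1$ meet the $yz$-plane in a coset of the lattice dual to $\Gamma\cap\{x=0\}$. Rescale so that $B=C=1$. The shortest dual vector then has length $\ell\ge1$. So the coset lies on parallel lines $1/\ell$ apart, and by Hermite's inequality its spacing along them is at most $2/(\sqrt3\ell)$. Hence it meets every open disc of radius one. The other rods are symmetric.
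\end{proof}

\subsection{Walls at many scales}
Fix a finite set of integers $s$ with $\omega_1(s)>0$, called \emph{scales}. For each, choose $(2^s,B_s,C_s)\in\Omega$ realising $\omega_1(s)$, and put
\[
a_s=2^{1-s},\qquad b_s=2/B_s,\qquad c_s=2/C_s.
\]
Let $N$ be a large power of two. Let $E$ be the cover of $E_0$ in which $x,y,z$ are taken modulo $N$. It has degree $N^3D$, and is the exterior of a link of rods parallel to the axes. We call these $x$-, $y$- and $z$-rods.

Translate so that no $y$-rod or $z$-rod has $x$-coordinate a multiple of any $a_s$, and take the rod neighbourhoods thin. A \emph{wall of scale $s$} is a surface $x=ja_s$ in $E$ with $j$ odd. There are $N/(2a_s)$ of them. Each is a torus with holes, one hole for each $x$-rod. Note that
\begin{equation}\label{Eqn:Dyadic}
\text{any other wall closer than $a_s$ to a wall of scale $s$ has scale greater than $s$.}
\end{equation}

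A \emph{level} is a value of $x$ taken by $y$-rods or by $z$-rods; disjointness prevents both from occurring. Cutting $E$ at all levels gives pieces homeomorphic to a wall times an interval. They are glued along subsurfaces bounded by essential curves. Thus $E$ is a graph of spaces, and the walls are $\pi_1$-injective.

Fix a wall $S$ of scale $s$. By Lemma~\ref{Lem:Boxes}, every open $b_s\times c_s$ rectangle contains the centre of a hole. Using alternate rows and columns of a grid, we can therefore \emph{mark}
\[
k_S=\lfloor N/(2b_s)\rfloor\,\lfloor N/(2c_s)\rfloor
\]
holes so that no closed $b_s\times c_s$ rectangle contains two marked centres. Fill in the unmarked holes, and give the resulting surface a cusped hyperbolic metric. Its area is $2\pi k_S$.

Choose a lift $\wt S$ in the universal cover $\wt E$, with stabiliser $G\cong\pi_1(S)$. The hyperbolic metric gives a homomorphism $\rho\colon G\to\mathrm{Isom}^+(\HH^2)$. Let $Z_-$ and $Z_+$ be the slabs of width $a_s$ in $E$ immediately to the left and right of $S$. Let $\wt Z_\pm$ be their lifts adjacent to $\wt S$. A \emph{left door} or \emph{right door} is a component, other than $\wt S$, of the frontier of $\wt Z_-$ or $\wt Z_+$ respectively. Each door separates $\wt E$, as does $\wt S$.

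\begin{lemma}\label{Lem:Door}
If $J\subset G$ is the stabiliser of a door, then $\rho(J)$ is cyclic or trivial.
\end{lemma}

\begin{proof}
Let $Z$ be the slab concerned. In the Bass--Serre tree of the graph of spaces, $J$ fixes the path joining the piece containing $\wt S$ to the piece containing the door. This path crosses only levels in $Z$.

Suppose the door is another lift of $S$. Then the path turns back at some piece, entering and leaving on the same side. So $J$ stabilises two distinct components of the complement of a lifted multicurve in the universal cover of a surface. Hence $J$ is cyclic or trivial.

Otherwise the path crosses every level in $Z$. Project $Z$ to $S$ along the $x$-direction. The $y$-rods and $z$-rods in $Z$ project to straight circles, and each element of $J$ can be homotoped off any one of these circles. The flat path metric on $S$ is locally CAT(0) and the circles are geodesics. So a shortest loop representing the element crosses none of them. By Lemma~\ref{Lem:Boxes}, the circles cut the torus into rectangles of size at most $b_s\times c_s$. The loop lies in one rectangle, which has at most one marked hole. Thus every element of the discrete torsion-free group $\rho(J)$ is trivial or parabolic, and the claim follows.
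\end{proof}

\subsection{A cocycle for each wall}
By Lemma~\ref{Lem:Door}, we can assign to each door $W$, equivariantly under $G$, a point $q(W)\in\overline{\HH}{}^2$ fixed by its stabiliser. In what follows, a point on a wall or door is regarded as lying on the side where $x$ increases.

Let $P\subset\wt E$ be a finite set with points on both sides of $\wt S$. A left door \emph{screens} $P$ if it separates $\wt S$ from all points of $P$ on the left of $\wt S$. Screening by a right door is defined in the same way. At most one door on each side screens $P$. Define $\phi(P)\in\overline{\HH}{}^2$ by the first rule that applies:
\begin{enumerate}
\item if a left door $W$ screens $P$, then $\phi(P)=q(W)$;
\item if a right door $W$ screens $P$, then $\phi(P)=q(W)$;
\item if $P$ lies in a component of $\bdy\wt E$, then $\phi(P)=q(W)$ for the unique left door $W$ meeting that component;
\item otherwise $\phi(P)$ is arbitrary, subject to $G$-equivariance.
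\end{enumerate}
Rule (3) makes sense because such a component comes from an $x$-rod, so it meets exactly one left door and one right door. Rule (4) makes sense because $G$ acts freely on nonempty finite sets.

Let $\sigma$ be a singular 3-simplex in $\wt E$. Take the affine function on the standard simplex equal to $0$ at the corners that $\sigma$ sends to the left of $\wt S$, and $1$ at the others. Its level set at $1/2$ is empty, a triangle or a square, and has a natural orientation. The cells of this polygon correspond to the faces of $\sigma$ with corners on both sides. Subdivide the polygon barycentrically into at most eight triangles, and send each barycentre to the value of $\phi$ on the corners of the corresponding face. Let $u_{\wt S}(\sigma)$ be the total signed area of the resulting straight triangles, so that $|u_{\wt S}(\sigma)|\le8\pi$.

Transport this construction to all lifts of $S$ by deck transformations. Only finitely many lifts separate the corners of a given simplex, so summing over the lifts defines a 3-cochain $u_S$ on $E$.

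\begin{lemma}\label{Lem:Cocycle}
The cochain $u_S$ is a cocycle vanishing on $\bdy E$. Its value on the fundamental class of $(E,\bdy E)$ is $\pm2\pi k_S$.
\end{lemma}

\begin{proof}
The polygons of the faces of a 4-simplex form the boundary of a 3-dimensional polytope. Signed area is a cocycle on $\overline{\HH}{}^2$, so $u_S$ is a cocycle. On a component of $\bdy\wt E$, the function $\phi$ takes at most two values, given by the two doors meeting it. So $u_S$ vanishes on $\bdy E$. If the component comes from a marked hole, both values equal the fixed point of the parabolic image of its meridian.

Evaluate $u_S$ on a triangulation in which $S$ is a normal surface meeting each edge at most once, chosen fine enough that the polygons form $S$ itself. We obtain the signed area of a $\rho$-equivariant straightening of a triangulation of $S$. Each marked boundary component goes to its parabolic point. Each unmarked one has trivial holonomy and goes into a segment, and collapsing that segment does not change the area. The area is then independent of the equivariant placement of all points off the marked boundary. It is therefore the area of the hyperbolic surface, up to sign.
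\end{proof}

\begin{lemma}\label{Lem:Seven}
For any 3-simplex $\sigma$ in $\wt E$, at most seven lifts $\wt S$ of walls, counting all scales together, have $u_{\wt S}(\sigma)\ne0$.
\end{lemma}

\begin{proof}
Suppose some door of $\wt S$ screens the corners of $\sigma$. It then screens every face with corners on both sides. A triangle of the subdivided polygon corresponds to three nested faces. Those screened on the left are all screened by the same door, and any others are screened by our door on the right. So $\phi$ takes at most two values on the triangle. Hence $u_{\wt S}(\sigma)=0$.

The four corners can be split into two nonempty parts in seven ways. Suppose distinct lifted walls $\wt S$ and $\wt S'$ induce the same splitting, and the scale of $\wt S'$ is at most that of $\wt S$. Say $\wt S'$ lies to the left of $\wt S$. By \eqref{Eqn:Dyadic}, $\wt S'$ either is a left door of $\wt S$ or lies beyond one. The corners on the left of $\wt S$ lie beyond $\wt S'$, so that door screens the corners of $\sigma$, and $u_{\wt S}(\sigma)=0$. Thus each splitting contributes at most one lifted wall.
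\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Lower}]
Evaluate the cocycles on an arbitrary relative fundamental cycle. Lemmas~\ref{Lem:Cocycle} and~\ref{Lem:Seven} give $\sum_S2\pi k_S\le56\pi\|E\|$. That is,
\[
\sum_s\frac{N}{2a_s}\Big\lfloor\frac{N}{2b_s}\Big\rfloor\Big\lfloor\frac{N}{2c_s}\Big\rfloor\le28N^3D\,\|E_0\|.
\]
Letting $N\to\infty$ and then enlarging the set of scales gives $\sum_{s\in\ZZ}\omega_1(s)\le1792D\|E_0\|$. The same holds for $\omega_2$ and $\omega_3$. Now apply Lemma~\ref{Lem:Staircase}.
\end{proof}

\section{A Euclidean metric adapted to the rods}\label{Sec:Metric}

We return to $n$ rods. For the upper bound we will place each rod in a plane torus, so that these tori meet each other and the rods economically. The tori will be chosen using a suitable metric.

Put $X=10^{12}F$. Let $\mathcal G\cong\mathrm{SL}_3(\RR)/\mathrm{SO}(3)$ be the space of inner products on $\RR^3$ in which $\ZZ^3$ has covolume $X$. Fix $g\in\mathcal G$. Lengths and angles refer to $g$, and covectors carry the dual norm. Determinants are still taken in the standard integer coordinates.

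Let $\Gamma_i$ be the lattice of integer covectors vanishing on $v_i$. Choose a shortest nonzero $\xi_i\in\Gamma_i$, and put
\[
s_i=|\xi_i|,\qquad m_{ij}=|\xi_i(v_j)|,\qquad\theta_{ij}=\sin\angle(v_i,v_j).
\]
Since $\Gamma_i$ has covolume $|v_i|/X$ and $\xi_i(v_i)=0$, we have
\begin{equation}\label{Eqn:Basic}
s_i^2\le2|v_i|/X,\qquad m_{ij}\le s_i\theta_{ij}|v_j|.
\end{equation}

Let $w_i\in\RR^3$ be the vector orthogonal to $v_i$ with $\det(v_i,w_i,\cdot)=\xi_i$. Then $|v_i||w_i|=Xs_i$. For integers $t\ge0$ and covectors $\eta$, define $r_{i,t}>0$ and a seminorm by
\[
r_{i,t}^2=4^{-t}\frac{|v_i|}{|w_i|},\qquad
|\eta|_{i,t}^2=\frac{\eta(v_i)^2}{r_{i,t}^2}+r_{i,t}^2\,\eta(w_i)^2 .
\]
Geometrically, we take a plane torus with normal $\xi_i$, scale it to unit area, and then shrink the direction of $v_i$ by $2^t$ while preserving area. The identity $\det(\xi_i,\eta,\eta')=\eta(v_i)\eta'(w_i)-\eta(w_i)\eta'(v_i)$ and the definitions give
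\begin{equation}\label{Eqn:Norms}
\begin{gathered}
|\det(\xi_i,\eta,\eta')|\le|\eta|_{i,t}|\eta'|_{i,t},\qquad
|\eta(v_i)|\le r_{i,t}|\eta|_{i,t},\\
|\eta|_{i,0}^2\le Xs_i|\eta|^2.
\end{gathered}
\end{equation}
If $m_{ij}\ne0$, then $|\cdot|_{i,t}$ is a Euclidean norm on $\Gamma_j$ of covolume $m_{ij}$. Let $\lambda_{ij}(t)$ be its least value on a nonzero element. Then $\lambda_{ij}(t)^2\le2m_{ij}$.

\begin{definition}
An ordered pair $(i,j)$ with $1\le m_{ij}\le m_{ji}$ is \emph{bad} if $m_{ij}>X$ or if $\sum_t\lambda_{ij}(t)^2>X$. The sum is over those $t\ge0$ with
\begin{equation}\label{Eqn:Range}
X\le r_{i,t}^2\le\theta_{ij}\,r_{i,0}^2 .
\end{equation}
The metric $g$ is \emph{good} if $s_i\le1$ for all $i$ and no pair is bad.
\end{definition}

\begin{proposition}\label{Prop:Good}
There is a good metric.
\end{proposition}

We first show that the obstructions to being good cannot occur in transverse directions.

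\subsection{Transverse obstructions give large staircases}

\begin{lemma}\label{Lem:Transverse}
The following hold for every $g\in\mathcal G$.
\begin{enumerate}
\item If $s_i,s_j,s_k>1/2$, the unit vectors along $v_i,v_j,v_k$ span a parallelepiped of volume less than $1/100$.
\item If $(i,j)$ is bad and $s_k\ge\frac12\max(s_i,s_j)$, the angle between $v_k$ and the plane spanned by $v_i,v_j$ has sine less than $1/200$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose one of the statements fails. Then $v_i,v_j,v_k$ are independent; let $D$ and $\Omega$ belong to this triple. We show that $|\Omega|/D\ge10^{-11}X$, which contradicts the choice of $X$.

Put $c=10^{-3}$ and $\theta=\theta_{ij}$, and let $\psi$ be the sine in (2). Then $DX=|v_i||v_j||v_k|\theta\psi$. The basis dual to $v_i,v_j,v_k$ satisfies
\begin{equation}\label{Eqn:Dual}
|v_l^*|\le\frac1{\theta\psi|v_l|}\qquad(l=i,j,k).
\end{equation}
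For an integer covector $\eta$, write $(x,y,z)=(\eta(v_i),\eta(v_j),\eta(v_k))$.

If (1) fails, then $\theta\psi\ge1/100$. By \eqref{Eqn:Dual}, any $\eta$ with $|x|<c|v_i|$, $|y|<c|v_j|$ and $|z|<c|v_k|$ has length less than $1/2$. So $(c|v_i|,c|v_j|,c|v_k|)\in\Omega$, and $|\Omega|/D\ge c^3X$.

Now suppose (2) fails, so $\psi\ge1/200$. Put $m=m_{ij}$ and $m'=m_{ji}$. We claim that no nonzero $\eta$ satisfies any of the following:
\begin{enumerate}
\item[(a)] $z=0$, $|x|<cs_j\theta|v_i|$ and $|y|<cs_i\theta|v_j|$;
\item[(b)] $x=0$, $|y|<cm$ and $|z|<cD/m$;
\item[(c)] $y=0$, $|x|<cm'$ and $|z|<cD/m'$.
\end{enumerate}
In case (a), \eqref{Eqn:Dual} would give $|\eta|<c(s_i+s_j)/\psi<s_k$. For (b), put $\gamma=|\xi_i(v_k)|\le s_i|v_k|$. By \eqref{Eqn:Basic},
\[
m\gamma\le s_i^2\theta|v_j||v_k|\le2D/\psi\le400D .
\]
As $|y|<m$, the covector $\eta$ is not a multiple of $\xi_i$. Taking the determinant of $\eta$ and $\xi_i$ in the $yz$-plane would give $D\le m|z|+\gamma|y|<401cD$, which is false. Case (c) is symmetric.

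\textbf{Case 1:} $m>X$. By (a)--(c), \eqref{Eqn:Basic} and $m\le m'$, the point $(cm',cm,cD/m')$ lies in $\Omega$. So $|\Omega|/D\ge c^3X$.

\textbf{Case 2:} $m\le X$. Take $t$ satisfying \eqref{Eqn:Range}, and abbreviate $r=r_{i,t}$ and $\lambda=\lambda_{ij}(t)$. Set
\[
A_t=\frac c2\,r\lambda,\qquad C_t=\frac c2\,\frac{\lambda D}{rm}.
\]
We show that $(A_t,cm,C_t)\in\Omega$. Since $r^2|w_i|\le\theta|v_i|$,
\[
r\lambda\le r|\xi_j|_{i,t}\le m'+r^2s_j|w_i|\le2s_j\theta|v_i|.
\]
So (a) excludes points with $z=0$. Since $\lambda^2\le2m\le2X\le2r^2$, we have $C_t\le cD/m$. So (b) excludes points with $x=0$.

To treat $y=0$, expand $w_i$ in the basis $v_i,v_j,v_k$. The coefficient of $v_k$ is $\pm m/D$, because $|\det(v_i,v_j,w_i)|=m$. By \eqref{Eqn:Dual}, the coefficient of $v_i$ has absolute value at most $|w_i|/(\theta\psi|v_i|)\le200/r^2$. So a nonzero $\eta$ with $y=0$ satisfies
\[
\lambda\le|\eta|_{i,t}\le201\,\frac{|x|}r+\frac{rm|z|}D .
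\]
This is impossible when $|x|<A_t$ and $|z|<C_t$.

The ratio $A_t/C_t=r_{i,t}^2m/D$ is divided by four when $t$ increases by one. Consider the part of the rectangle $(0,A_t]\times(0,C_t]$ on which $A/C$ lies in $(A_t/(4C_t),A_t/C_t]$. It has area $\frac38A_tC_t$, and these parts are disjoint. As the pair is bad,
\[
\frac{|\Omega|}D\ge\frac{cm}D\sum_t\frac38A_tC_t=\frac{3c^3}{32}\sum_t\lambda_{ij}(t)^2\ge10^{-11}X.\qedhere
\]
\end{proof}

\subsection{A fixed point argument}
Identify the tangent space of $\mathcal G$ at $g$ with the traceless $g$-self-adjoint endomorphisms $H$, with norm $(\operatorname{tr}H^2)^{1/2}$. The geodesics are $\tau\mapsto g(e^{2\tau H}\cdot,\cdot)$. Moving a distance $d$ changes lengths, dual lengths and areas by a factor at most $e^d$.

For a line $V=\RR v_i$, put $h_V(g)=\log|v_i|$. For a plane $V$ spanned by a chosen pair $v_i,v_j$, put $h_V(g)=\log|v_i\wedge v_j|$. Along a geodesic, $2h_V$ is the logarithm of a sum of exponentials, so $h_V$ is convex. Its gradient is
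\[
\nabla h_V=\pi_V-\tfrac13(\dim V)\,I,
\]
where $\pi_V$ is $g$-orthogonal projection onto $V$.

\begin{proof}[Proof of Proposition~\ref{Prop:Good}]
Suppose no metric is good. Assign a subspace $V(g)$ to each $g$. If some $s_i>1$, take the line $\RR v_i$. Otherwise take the plane spanned by $v_i,v_j$ for a bad pair $(i,j)$. By \eqref{Eqn:Basic}, we have $|v_i|\ge X/2$ in the first case. In the second we have $\theta_{ij}|v_i|\ge1$ and $\theta_{ij}|v_j|\ge1$, so $|v_i\wedge v_j|\ge1$. Hence $h_{V(g)}(g)$ is bounded below on $\mathcal G$.

Fix $g_0$, and cover the closed ball $\mathcal B$ of radius $\varrho$ about $g_0$ by finitely many open balls of radius $1/10$, with centres $g_\alpha$. Let $V_\alpha=V(g_\alpha)$, take a subordinate partition of unity $\chi_\alpha$, and put
\[
Z=\sum_\alpha\chi_\alpha\nabla h_{V_\alpha}.
\]
Only finitely many functions $h_V$ occur. At $g\in\bdy\mathcal B$, convexity bounds the outward derivative of $h_V$ below by $(h_V(g)-h_V(g_0))/\varrho$. So the outward component of $Z$ is at least $-C/\varrho$, with $C$ independent of $\varrho$. Take $\varrho>10C$, and add to $Z$ the outward radial field of length $d(g_0,\cdot)/(10\varrho)$. The sum points outward on $\bdy\mathcal B$, so it has a zero by Brouwer's theorem. At this metric $g$ we have $|Z|\le1/10$.

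From now on, work in $g$ and consider only those $\alpha$ with $\chi_\alpha(g)>0$. Let $e_k$ be the unit vector along $v_k$, and put $\epsilon=1/100$. If some $V_\alpha$ is a line, let $\mathcal K$ be the set of indices chosen for these lines. Otherwise let $\mathcal K=\{k\}$, where $s_k$ is largest among the indices in the bad pairs defining the $V_\alpha$.

Suppose $k\in\mathcal K$ and $V_\alpha$ is the plane of a bad pair $(i,j)$. At $g_\alpha$ we have $s_i,s_j\le1$, and since $e^{1/5}<2$, either choice of $\mathcal K$ gives $s_k\ge\frac12\max(s_i,s_j)$ there. Apply Lemma~\ref{Lem:Transverse}(2) at $g_\alpha$ and return to $g$. We find that the angle between $e_k$ and $V_\alpha$ has sine less than $\epsilon$. Also, by Lemma~\ref{Lem:Transverse}(1), any three of the $e_k$ with $k\in\mathcal K$ span volume less than $\epsilon$. Let $e$ be one of these vectors.

\textbf{Case 1:} For every $k\in\mathcal K$, the angle between $e_k$ and $e$ has sine at most $1/2$. Then $|\pi_{V_\alpha}e|^2$ is at least $3/4$ for lines, and at least $1-\epsilon^2$ for planes. Hence $g(Ze,e)>1/4$.

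\textbf{Case 2:} For some $k\in\mathcal K$, this sine exceeds $1/2$. Let $u$ be a unit vector orthogonal to $e$ and $e_k$. For a line, $|\pi_{V_\alpha}u|<2\epsilon$. For a plane, the unit normal has component less than $4\epsilon$ in the span of $e$ and $e_k$, so $|\pi_{V_\alpha}u|<4\epsilon$. Hence $g(Zu,u)<-1/4$.

Both cases contradict $|Z|\le1/10$.
\end{proof}

\section{The upper bound}\label{Sec:Upper}

\begin{proposition}\label{Prop:Upper}
We have $\Vol(M)=O(n^3F)$.
\end{proposition}

Fix a good metric. Orient each pair of distinct indices, writing $i\succ j$, in such a way that $i\succ j$ implies $m_{ij}\le m_{ji}$. Then $i\succ j$ implies $m_{ij}\le X$. The relation need not be transitive. Let $T_i$ be the largest $t\ge0$ with $r_{i,t}^2\ge X$, or $T_i=0$ if there is none. Thus $r_{i,T_i}<2\sqrt X$.

\begin{lemma}\label{Lem:Sums}
If $k\succ i$, then $\sum_{t=0}^{T_i}|\xi_k|_{i,t}^2\le4X$. If $i\succ j$ and $m_{ij}\ne0$, then $\sum_{t=0}^{T_i}\lambda_{ij}(t)^2\le4X$.
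\end{lemma}

\begin{proof}
By \eqref{Eqn:Norms}, $|\xi_l|_{i,0}^2\le X$ for every $l$. This settles the case $r_{i,0}^2<X$. Otherwise $r_{i,t}^2\ge4^{T_i-t}X$ for $t\le T_i$. Since $|\xi_k(v_i)|=m_{ki}\le X$,
\[
|\xi_k|_{i,t}^2\le(4^{t-T_i}+4^{-t})X,
\]
which gives the first bound.

For the second, the terms satisfying \eqref{Eqn:Range} contribute at most $X$, as the pair is not bad. The remaining terms have $4^{-t}>\theta_{ij}$. For these, \eqref{Eqn:Basic} gives
\[
\lambda_{ij}(t)^2\le|\xi_j|_{i,t}^2\le(4^t\theta_{ij}^2+4^{-t})X\le2\cdot4^{-t}X.\qedhere
\]
\end{proof}

\subsection{Construction of a polyhedron}
Let $S_i$ be the plane torus with normal $\xi_i$ that contains $R_i$. A plane torus with normal $\eta$, transverse to $S_i$, meets it in a family of parallel closed geodesics. Call this an \emph{$\eta$-multicurve}. An $\eta$-multicurve crosses an $\eta'$-multicurve $|\det(\xi_i,\eta,\eta')|$ times, and crosses $R_i$ exactly $|\eta(v_i)|$ times. These numbers are controlled by \eqref{Eqn:Norms}.

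Suppose $i\succ j$ and $m_{ij}\ne0$. Put $P_{ij}=R_j\cap S_i$, a set of $m_{ij}$ points. For $0\le t\le T_i$, choose $\eta_{ij}(t)\in\Gamma_j$ realising $\lambda_{ij}(t)$. Let $C_{ij}(t)$ be the intersection of $S_i$ with the plane torus through $R_j$ with normal $\eta_{ij}(t)$. This multicurve contains $P_{ij}$.

Small translations of the rods, with their plane tori, do not change $M$ or any of the covectors. So we may assume that the $S_i$ are in general position, that $R_j$ misses $S_i\cap S_k$ for distinct $i,j,k$, and that $C_{ij}(t)$ misses $P_{ij'}$ for $j'\ne j$.

The union of the $S_i$ satisfies the hypothesis of Lemma~\ref{Lem:Polyhedron}. However, it has too many vertices, because $R_i$ may cross $S_j$ very often when $i\succ j$. We remove these vertices by rebuilding the polyhedron near each $S_i$.

\subsubsection*{Pillows}
Let $U_i\subset U_i'$ be two thin metric neighbourhoods in $S_i$, of different widths, of $\bigcup_{k\succ i}(S_i\cap S_k)$. Take them thin enough to miss the points $R_j\cap S_i$ and $R_i\cap S_j$ with $i\succ j$, and the triple points not on these curves. The surfaces $\overline{S_i-U_i}$ are pairwise disjoint. Thicken them to disjoint \emph{pillows}
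\[
Q_i=\overline{S_i-U_i}\times[-1,1],
\]
with $S_i$ at height zero. By transversality, we can choose each product structure so that the other tori and rods meet $Q_i$ in unions of vertical fibres. Those with index $k\succ i$ miss $Q_i$. Note that if $i\succ j$, all points of $R_j\cap S_i$ and $R_i\cap S_j$ lie in $Q_i$.

Outside the pillows, let $Y$ be the union of the tori $S_i$. In $Q_i$, discard the tori $S_j$ with $j\ne i$. Instead, let $Y$ contain $\bdy Q_i$, the surface at height zero, the surface $\bdy U_i'\times[-1,1]$, and the surfaces described next. We describe the upper half of $Q_i$; the lower half is its mirror image.

\subsubsection*{Layers and ribbons}
Divide $\overline{S_i-U_i'}\times[0,1]$ by horizontal surfaces into \emph{layers}, numbered from $0$ at the top to $T_i$ at the bottom. For each $j$ with $i\succ j$ and $m_{ij}\ne0$, group the layers into maximal runs on which $\pm\eta_{ij}(t)$ is constant. For each run, the part of its layers lying over a thin closed neighbourhood of $C_{ij}(t)$ is a \emph{ribbon}. The part over $C_{ij}(t)$ itself is its \emph{mid-surface}. Take the ribbons thin enough to miss $R_{j'}$ for $j'\ne i,j$. Different ribbons may cross.

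Add to $Y$ the boundary and the mid-surface of every ribbon. Also add the horizontal surfaces between layers, except for their parts in the interior of a ribbon. This exception ensures that $R_j$ produces a vertex between two layers only when $\pm\eta_{ij}(t)$ changes.

\begin{lemma}\label{Lem:Regions}
The polyhedron $Y$ satisfies the hypothesis of Lemma~\ref{Lem:Polyhedron}.
\end{lemma}

\begin{proof}
The rod $R_j$ lies in mid-surfaces inside any pillow $Q_i$ with $i\succ j$, and in the retained part of $S_j$ elsewhere. So $Y$ contains the rods. It suffices to show that each component of $\TT^3-Y$ lies in a subset of $M$ with abelian fundamental group.

A component outside the pillows lies in a component of $\TT^3-\bigcup S_i$. The latter is a quotient of a convex set by translations. A component over $U_i'-U_i$, or inside a ribbon, lies in an annulus times an interval that misses the rods. Any other component lies in a single layer $t$, over a component of $S_i-\bigcup_jC_{ij}(t)$. This is again a quotient of a convex set by translations, and its product with the interior of the layer misses the rods.
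\end{proof}

\subsection{Counting vertices}

\begin{proof}[Proof of Proposition~\ref{Prop:Upper}]
By Lemmas~\ref{Lem:Polyhedron} and~\ref{Lem:Regions}, it suffices to show that the vertices of $Y$ have total weight $O(n^3X)$.

Outside the pillows, the only vertices are triple points of the tori. They have bounded weight, and each triple of tori gives $|\det(\xi_i,\xi_j,\xi_k)|\le X$ of them.

In and around $Q_i$, the polyhedron is made of horizontal and vertical surfaces. So its vertices lie at heights $0,\pm1$ or between two layers. At each such height, the vertical surfaces lie over $O(n)$ multicurves:
\begin{itemize}
\item four $\xi_k$-multicurves for each $k\succ i$, containing $\bdy U_i$ and $\bdy U_i'$;
\item three $\eta_{ij}(t)$-multicurves for each $j$ and each adjacent layer $t$;
\item on $\bdy Q_i$ only, the $\xi_j$-multicurve $S_i\cap S_j$ for each $j$ with $i\succ j$.
\end{itemize}
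At height zero we also have the curve $R_i$. Every vertex is a crossing of these curves or a point over some $P_{ij}$. A vertex on $p$ curves has weight $O(p)$. So the total weight is bounded by a constant times the number of crossings, counted by pairs of curves, plus the number of other vertices over the sets $P_{ij}$.

At heights $\pm1$, all the covectors have $|\cdot|_{i,0}\le\sqrt X$. By \eqref{Eqn:Norms}, there are $O(n^2X)$ crossings. The sets $P_{ij}$ contain at most $nX$ points.

At height zero, the tori $S_j$ meet $\bdy Q_i$ in the same points of $\bdy U_i$ as at height one, so that count applies. The other multicurves have $|\cdot|_{i,T_i}\le2\sqrt X$ by Lemma~\ref{Lem:Sums}. They cross each other $O(n^2X)$ times, and each crosses $R_i$ at most $2\sqrt X\,r_{i,T_i}\le4X$ times. The sets $P_{ij}$ again contribute at most $nX$ points.

Finally, put
\[
\mu_t=\sum_{k\succ i}|\xi_k|_{i,t}^2+\sum_{j:\ i\succ j,\ m_{ij}\ne0}\lambda_{ij}(t)^2 .
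\]
The seminorms at $t$ and $t+1$ differ by a factor at most two. By \eqref{Eqn:Norms} and Cauchy--Schwarz, there are $O(n(\mu_t+\mu_{t+1}))$ crossings between layers $t$ and $t+1$. A point over $P_{ij}$ is a vertex there only if $\pm\eta_{ij}$ changes. In that case it is a crossing of $C_{ij}(t)$ with $C_{ij}(t+1)$, and has been counted. By Lemma~\ref{Lem:Sums}, $\sum_t\mu_t\le4nX$.

Thus each of the $n$ pillows contributes $O(n^2X)$.
\end{proof}

\section{Volumes of rod complements}\label{Sec:Main}

Propositions~\ref{Prop:Lower} and~\ref{Prop:Upper} together give the main result.

\begin{theorem}\label{Thm:Main}
There is a universal constant $K$ with the following property. Let $M$ be a hyperbolic complement of $n$ rods in $\TT^3$ with direction vectors $v_1,\dots,v_n$. Let $F$ be the maximum of $F(v_i,v_j,v_k)$ over linearly independent triples. Then
\[
K^{-1}F\ \le\ \Vol(M)\ \le\ Kn^3F.
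\]
\end{theorem}

\begin{corollary}\label{Cor:Consequences}
Let $M$ be as above.
\begin{enumerate}
\item Any hyperbolic rod complement with the same list of direction vectors has volume within a factor $K^2n^3$ of $\Vol(M)$.
\item The complement of some three of the rods is hyperbolic, with volume at least $\Vol(M)/(K^2n^3)$.
\item $\Vol(M)\le4Kn^3\max_{i,j,k}|\det(v_i,v_j,v_k)|^{1/2}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is immediate. For (2), apply the lower bound to a triple realising $F$. For (3), use Lemma~\ref{Lem:Staircase}.
\end{proof}

\subsection{Dependence on the number of rods}

\begin{theorem}\label{Thm:Positions}
For each $N\ge1$ there are two hyperbolic rod complements, each with $N^2$ rods in each coordinate direction, whose volumes have ratio at least a universal positive constant times $N$.
\end{theorem}

\begin{proof}
Let $M_0$ be the complement of the three standard rods, which are parallel to the coordinate axes. Its cover in $\RR^3/(N\ZZ)^3$ has $N^2$ rods in each coordinate direction, and volume $N^3\Vol(M_0)$.

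For the second manifold, put $q=N^2$ and $\Lambda=\ZZ^3+\ZZ(\frac1q,\frac1q,\frac1q)$. Take three disjoint rods in $\RR^3/\Lambda$ parallel to the axes. Their complement is hyperbolic. The standard basis vectors are primitive in $\Lambda$, and in a basis of $\Lambda$ we find
\[
D=q,\qquad\Gamma=\{(x,y,z)\in\ZZ^3:x+y+z\equiv0\bmod q\}.
\]
This lattice contains $(1,-1,0)$ and its permutations, so a point of $\Omega$ has at most one coordinate greater than one. Hence $|\Omega|\le3q$ and $F\le3$. By Theorem~\ref{Thm:Main}, the volume is at most $81K$. The $q$-fold cover in $\RR^3/\ZZ^3$ has $q$ rods in each coordinate direction, and volume at most $81KN^2$.
\end{proof}

The first manifold in this proof has $F=1$ and $n=3N^2$. So the factor $n^3$ in Theorem~\ref{Thm:Main} cannot be replaced by anything of smaller order than $n^{3/2}$.

\subsection{Adding one rod to the standard rods}
The last result shows that the exponent $1/2$ in Corollary~\ref{Cor:Consequences}(3) is optimal.

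\begin{theorem}\label{Thm:Standard}
Let $M$ be a hyperbolic complement of the standard rods and one more rod, whose direction vector has entries in $[-H,H]$. Then $\Vol(M)=O(\sqrt H)$. For each $\epsilon>0$ there is $\delta>0$ such that, for large $H$, we have $\Vol(M)\ge\delta\sqrt H$ for all but a proportion $\epsilon$ of these direction vectors.
\end{theorem}

\begin{proof}
The upper bound is Corollary~\ref{Cor:Consequences}(3).

For the lower bound, fix $0<\beta<1/3$, let $H$ be large, and put $\ell=\beta^2\sqrt H$. The number of primitive vectors $v=(a,b,c)$ in $[-H,H]^3$ is comparable to $H^3$. Discard the $O(\beta H^3)$ vectors with $|c|<\beta H$. For the rest, consider the triple $v$, $(1,0,0)$, $(0,1,0)$, which has $D=|c|\le H$. If $(\ell,\ell,\ell)\in\Omega$, then $F\ge\beta^6\sqrt H$.

Otherwise there is a primitive covector $\xi=(p_1,p_2,p_3)$ such that $|\xi(v)|$, $|p_1|$ and $|p_2|$ are all less than $\ell$, and one of them is zero. Then $|p_3|\le3\ell H/|c|\le3\beta\sqrt H$. Let $q\le3\beta\sqrt H$ be the largest absolute value of an entry of $\xi$. The integer kernel of $\xi$ has covolume at least $q$ and a basis of length $O(q)$. So $\xi$ takes any given value at $O(H^2/q)$ integer points of the cube.

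For given $q$, there are $O(q^2)$ choices of $\xi$ in the case $\xi(v)=0$. In the case $p_1p_2=0$, there are $O(q)$ choices of $\xi$ and $O(\ell)$ choices of $\xi(v)$. The number of exceptional $v$ is therefore at most a constant times
\[
\sum_{q\le3\beta\sqrt H}(q^2+q\ell)\frac{H^2}q=O(\beta^2H^3).
\]
Choose $\beta$ small in terms of $\epsilon$, and take $\delta=\beta^6/K$.
\end{proof}

\end{document}
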